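\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}

\title[A short proof of global regularity]{A short proof of global regularity for axi-symmetric Navier-Stokes models with strong convection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hou, Liu and Wang proved global regularity for a family of 3D models of the axi-symmetric Navier-Stokes equations when the convection strength $\epsilon$ lies in $(\frac{20}{19},2)$. We give a short proof of their theorem. It uses a weighted energy whose nonlinear term is dominated by viscosity near the axis, and it estimates that term elsewhere one cylinder at a time. The proof includes the endpoint $\epsilon=\frac{20}{19}$ and does not require the initial circulation to be bounded.
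\end{abstract}
\maketitle

\section{Introduction and Main Result}

A viscous incompressible fluid in $\R^3$ is described by the Navier-Stokes equations
\begin{equation}\label{ns}
\mathbf{u}_t+\mathbf{u}\cdot\nabla\mathbf{u}=-\nabla p+\nu\Delta\mathbf{u},\qquad \nabla\cdot\mathbf{u}=0 .
\end{equation}
Their energy is supercritical for the scaling $\mathbf{u}\to\lambda\mathbf{u}(\lambda x,\lambda^2t)$. Under axial symmetry the circulation $ru^\theta$ obeys a maximum principle. This second bound is critical, and it is not known to prevent singularities.

To examine the role of convection, Hou, Jin and Liu \cite{HJL} placed the axi-symmetric equations in a family of models with a parameter $\epsilon$. In terms of a velocity $\bv=v^r\be_r+v^\theta\be_\theta+v^z\be_z$ whose components depend only on $(r,z,t)$, the models read
\begin{equation}\label{model}
\bv_t+\epsilon\,\bv\cdot\nabla\bv=-\nabla p+\nu\Delta\bv+(2\epsilon-2)\frac{v^\theta v^r}{r}\be_\theta,\qquad \nabla\cdot\bv=0 .
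\end{equation}
At $\epsilon=1$ this is \eqref{ns}. For $1<\epsilon<2$ the maximum principle holds for the modified circulation
\begin{equation}\label{circ}
r^\gamma v^\theta,\qquad \gamma=\frac2\epsilon-1\in(0,1),
\end{equation}
which is subcritical. From this Hou, Liu and Wang \cite[Theorem 1.1]{HLW} deduced global regularity for $\frac{20}{19}<\epsilon<2$. We prove their theorem in the following form.

\begin{thm}\label{main}
Let $\nu>0$ and $\epsilon\in[\frac{20}{19},2)$, and let $\bv(\cdot,0)\in H^4(\R^3)$ be axi-symmetric and divergence-free. Then \eqref{model} has a unique axi-symmetric solution $\bv\in C([0,\infty);H^4(\R^3))$, and this solution is smooth for $t>0$.
\end{thm}

Let $u_1=\sqrt\epsilon\,v^\theta/r$, $\omega_1=\omega^\theta/r$ and $U=-v^r/r$, where $\omega^\theta$ is the angular vorticity. The proof in \cite{HLW}, which is the only one we know of, couples the $L^2$ norm of $\omega_1$ to the $L^{56/19}$ norm of $u_1$. It closes by means of a localized Hardy inequality with weight $|u_1|^{20/19}$, second order elliptic estimates, and a chain of interpolation inequalities for a truncation of $U$.

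Like \cite{HLW}, we combine the energy with the subcritical bound on the swirl, but we need none of these three steps. For a functional of Lei and Zhang \cite{LZ}, integration by parts gives
\[
\frac{d}{dt}\int(\omega_1^2+r^2u_1^4)\,dx+\int|\nabla\omega_1|^2dx\le\int(6r^2|U|-2)\,u_1^4\,dx .
\]
The main observation is that the last integrand is nonpositive for $r\le(3\|U\|_{L^\infty})^{-1/2}$. Thus the region near the axis, where the bound on the swirl is singular, can be discarded. On each remaining cylinder, $\int U^2dz$ is bounded by $\int\omega_1^2dx$, and we only have to integrate a power of $r$.

Section \ref{formulation} sets up the equations, records their standard properties and discusses the earlier work from which we borrow. Section \ref{proof} contains two short lemmas and the proof of Theorem \ref{main}.

\section{Formulation of the models and review of the literature}\label{formulation}

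Replacing $\bv$ by $\nu^{-1}\bv(x,t/\nu)$, we take $\nu=1$. We drop the factor $2\pi$ and write $dx=r\,dr\,dz$, and $\|\cdot\|$ is the norm of $L^2(dx)$. Set
\[
\bb=v^r\be_r+v^z\be_z,\qquad D_t=\partial_t+\epsilon\,\bb\cdot\nabla,\qquad L=\partial_r^2+\frac3r\partial_r+\partial_z^2 .
\]
The field $\bb$ is divergence-free, and its curl is $\omega^\theta\be_\theta$ with $\omega^\theta=v^r_z-v^z_r$. Since $|\nabla\bv|^2=|\nabla\bb|^2+|\nabla(v^\theta\be_\theta)|^2$ and $v^r/r$ is an entry of $\nabla\bv$ in the cylindrical frame,
\begin{equation}\label{grad}
|U|\le|\nabla\bv|,\qquad \|r\omega_1\|=\|\nabla\bb\|\le\|\nabla\bv\| .
\end{equation}

The angular components of \eqref{model} and of its curl are
\begin{subequations}
\begin{align}
D_tv^\theta&=(\Delta-r^{-2})v^\theta+(2-\epsilon)Uv^\theta,\label{vtheta}\\
D_t\omega^\theta&=(\Delta-r^{-2})\omega^\theta-\epsilon U\omega^\theta+\epsilon r^{-1}\partial_z(v^\theta)^2 ,
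\end{align}
\end{subequations}
and the radial component of $\Delta\bb=-\nabla\times(\omega^\theta\be_\theta)$ is $(\Delta-r^{-2})v^r=\omega^\theta_z$. Using $D_tr=-\epsilon rU$ and $(\Delta-r^{-2})(rg)=rLg$, we obtain the models in the variables of Hou and Li \cite{HL}:
\begin{subequations}\label{system}
\begin{align}
D_tu_1&=Lu_1+2Uu_1,\label{u1}\\
D_t\omega_1&=L\omega_1+(u_1^2)_z,\label{w1}\\
-LU&=\omega_{1,z}.\label{U}
\end{align}
\end{subequations}
In \cite{HLW} the function $U$ is written $\phi_{1,z}$. Our factor $\sqrt\epsilon$ in $u_1$ is chosen so that $(u_1^2)_z$ has coefficient one.

The local theory of \eqref{model} is that of \eqref{ns}, because the additional term obeys the same estimates as $\bv\cdot\nabla\bv$. Indeed, an axi-symmetric field $\mathbf a$ satisfies
\[
\frac{a^r}{r}=\int_0^1 s\,(\partial_1a^1+\partial_2a^2)(sx_1,sx_2,x_3)\,ds ,
\]
and $a^\theta/r$ is the same average of $\partial_1a^2-\partial_2a^1$. By Minkowski's inequality, both quotients are bounded in $H^{m-1}$ by $C\|\mathbf a\|_{H^m}$. Also $\|v^\theta\be_\theta\|_{H^m}\le\|\bv\|_{H^m}$, since $v^\theta\be_\theta$ is the odd part of $\bv$ under reflection in a plane containing the axis. Hence the quadratic part $N$ of \eqref{model} satisfies
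\[
|N|\le C|\bv||\nabla\bv|,\qquad \|N\|_{H^{m-1}}\le C_m\|\bv\|_{H^2}\|\bv\|_{H^m}\quad(m\ge2).
\]
The usual contraction and $H^m$ energy arguments now give a unique maximal solution $\bv\in C([0,T);H^4)$. It lies in every $H^m$ for $t>0$, and $T$ can be finite only if $\int_0^T\|\bv\|_{H^2}^2dt=\infty$.

From now on we suppose that $T<\infty$ and seek a contradiction. Constants $C$ may depend on $\epsilon$, the data and $T$, but not on $t<T$. Restarting at a positive time, we may assume that $\bv,u_1,\omega_1,U\in C^1([0,T);H^m)$ for all $m$. At each time $ru_1$, $r\omega_1$ and their gradients are also bounded and square integrable, so no boundary terms at infinity arise below.

We recall two facts about the models that go back to \cite{HJL}. The first is the energy identity. Testing \eqref{model} with $\bb$ and with $v^\theta\be_\theta$ produces the nonlinear terms $-\epsilon\int U(v^\theta)^2dx$ and $(2-\epsilon)\int U(v^\theta)^2dx$. Therefore
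\[
\frac12\frac{d}{dt}\Big(\|\bb\|^2+\frac{\epsilon}{2-\epsilon}\|v^\theta\|^2\Big)+\|\nabla\bb\|^2+\frac{\epsilon}{2-\epsilon}\|\nabla(v^\theta\be_\theta)\|^2=0 ,
\]
and so
\begin{equation}\label{energy}
\|\bv\|\le C,\qquad \int_0^TF\,dt\le C,\qquad\text{where } F=1+\|\nabla\bv\|^2 .
\end{equation}
The second is a Prodi-Serrin criterion. Testing \eqref{model} with $-\Delta\bv$ and using $\|N\|\le C\|\bv\|_{L^6}\|\nabla\bv\|^{1/2}\|\Delta\bv\|^{1/2}$ gives
\begin{equation}\label{H1}
F'+\|\Delta\bv\|^2\le C\|\bv\|_{L^6}^4F .
\end{equation}
By Gronwall's inequality, a bound
\begin{equation}\label{goal}
\sup_{t<T}\|\bv(t)\|_{L^6}<\infty
\end{equation}
would make $\int_0^T\|\bv\|_{H^2}^2dt$ finite. It therefore suffices to prove \eqref{goal}.

Several of our tools come from the case $\epsilon=1$. There Chen, Fang and Zhang \cite{CFZ} proved regularity when $ru^\theta$ vanishes at the axis like a power of $r$. Logarithmic rates were reached by Lei and Zhang \cite{LZ} and Wei \cite{Wei}, and improved in the recent preprints of Palasek \cite{Pal} and Zhou \cite{Zhou}. These criteria rely on a cancellation in the equation for $u_{1,z}$, which is lost for $\epsilon\ne1$, as noted in \cite{HLW}.

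The functional $\int(\omega_1^2+r^2u_1^4)dx$ does not need this cancellation. It was used in \cite[Section 4]{LZ} for flows with small circulation. The bound on $\|U\|_{L^\infty}$ in Lemma \ref{trace} and the closing step of our proof appear, in essentially the same form, in \cite[Section 3]{LZ}. The idea of replacing a Hardy inequality by a trace bound on cylinders is found in \cite{Pal,Zhou}, where such a bound is proved for $U_z$ by the Fourier transform. We also need it for $U$, and we obtain both by one integration by parts. The estimate $\bv\in L^1_tL^\infty_x$ used in Lemma \ref{swirl} is classical for \eqref{ns}, and we repeat the argument of Foias, Guillop\'e and Temam \cite{FGT} and Tartar.

\section{Proof of the main result}\label{proof}

We use two integrations by parts. For a locally Lipschitz weight $w(r)$ with $w(0)=0$,
\begin{equation}\label{parts}
-\iint f\,(Lg)\,w\,dr\,dz=\iint\nabla f\cdot\nabla g\;w\,dr\,dz+\iint\Big(w'-\frac{3w}{r}\Big)fg_r\,dr\,dz .
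\end{equation}
The factor $w'-3w/r$ equals $0$ for $w=r^3$ and $-2$ for $w=r$. Moreover $\|g\|^2=-\int rgg_r\,dx$, so the Cauchy-Schwarz inequality gives
\begin{equation}\label{hardy}
\|g\|\le\|rg_r\|,\qquad \|g\|^2\le\|rg\|\,\|g_r\| .
\end{equation}

\begin{lem}\label{trace}
At each time $t<T$,
\[
\sup_{\rho>0}\int_\R U(\rho,z)^2dz\le\|\omega_1\|^2,\qquad \|U\|_{L^\infty}^2\le\|\omega_1\|\,\|\omega_{1,z}\| .
\]
\end{lem}

\begin{proof}
Take $f=g=U$ and $w=\min(r^3/\rho^2,r)$ in \eqref{parts}. Then $w'-3w/r$ is $0$ for $r<\rho$ and $-2$ for $r>\rho$, and \eqref{U} yields
\begin{align*}
\iint|\nabla U|^2w\,dr\,dz+\int_\R U(\rho,z)^2dz&=-\iint\omega_1U_z\,w\,dr\,dz\\
&\le\iint(U_z^2+\omega_1^2)\,w\,dr\,dz .
\end{align*}
Since $w\le r$, the first bound follows. The same computation for $-LU_z=\omega_{1,zz}$ gives $\int_\R U_z(\rho,z)^2dz\le\|\omega_{1,z}\|^2$. The second bound now follows by applying $\|g\|_{L^\infty(\R)}^2\le\|g\|_{L^2(\R)}\|g'\|_{L^2(\R)}$ to $g=U(\rho,\cdot)$.
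\end{proof}

The assumption $\epsilon\ge\frac{20}{19}$ means that $\gamma\le\frac9{10}$. If the circulation \eqref{circ} is initially bounded, the next lemma is immediate from its maximum principle. The proof below covers all $H^4$ data; see Remark \ref{data}.

\begin{lem}\label{swirl}
For $t<T$ we have $|v^\theta|\le C(1+r^{-9/10})$.
\end{lem}

\begin{proof}
The right side of \eqref{H1} is at most $CF^3$. Dividing by $F^2$ and using \eqref{energy}, we find $\int_0^TF^{-2}\|\Delta\bv\|^2dt\le C$. By the inequalities of Agmon and Young,
\[
\|\bv\|_{L^\infty}\le CF^{1/4}\|\Delta\bv\|^{1/2}\le C\big(F+F^{-2}\|\Delta\bv\|^2\big).
\]
Hence $R(t)=1+\epsilon\int_0^t\|\bv\|_{L^\infty}ds$ is bounded on $[0,T)$.

The function $h=1+R(t)/r$ satisfies
\[
D_th=\frac{R'+\epsilon v^r}{r}+\epsilon Uh\ge\epsilon Uh,\qquad \Delta h=\frac{R}{r^3}<\frac{h}{r^2}.
\]
Let $B=Mh^\gamma$ with $M>\|\bv(0)\|_{L^\infty}$. Since $\gamma\epsilon=2-\epsilon$ and $0<\gamma<1$,
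\[
D_tB\ge(2-\epsilon)UB,\qquad \Delta B\le M\gamma h^{\gamma-1}\Delta h<r^{-2}B .
\]
So $B$ is a strict supersolution of \eqref{vtheta}. We have $B>M$, while $v^\theta$ tends to zero at the axis and at infinity, locally uniformly in time. If $|v^\theta|<B$ ever failed, one of the functions $G=B\pm v^\theta$ would therefore have a first zero, at a point with $t>0$ and $r>0$. There $D_tG\le0\le\Delta G$, whereas the strict supersolution property gives $D_tG>\Delta G$. Thus $|v^\theta|<B\le Mh^{9/10}\le C(1+r^{-9/10})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set
\[
X=\|\omega_1\|^2,\qquad Y=X+\int r^2u_1^4\,dx,\qquad Z=\|\nabla\omega_1\|^2 .
\]
Test \eqref{w1} with $2\omega_1$. By \eqref{parts} with $w=r$,
\[
X'+2Z+2\int_\R\omega_1(0,z)^2dz=-2\int u_1^2\,\omega_{1,z}\,dx\le Z+\int u_1^4\,dx .
\]
By \eqref{u1}, $D_t(r^2u_1^4)=4r^2u_1^3Lu_1+(8-2\epsilon)Ur^2u_1^4$. We integrate this, using \eqref{parts} with $w=r^3$ and then the first inequality in \eqref{hardy} with $g=u_1^2$:
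\[
\frac{d}{dt}\int r^2u_1^4\,dx=(8-2\epsilon)\int Ur^2u_1^4\,dx-3\|r\nabla(u_1^2)\|^2\le\int(6r^2|U|-3)\,u_1^4\,dx .
\]
The sum of the two estimates gives
\begin{equation}\label{key}
Y'+Z\le\int(6r^2|U|-2)\,u_1^4\,dx .
\end{equation}

The integrand is nonpositive for $r\le\rho:=(3\|U\|_{L^\infty})^{-1/2}$, where $\rho=\infty$ if $U\equiv0$. For $r>\rho$ we use $6s-2\le5s^2$ and Lemma \ref{swirl} to bound it by
\[
5U^2(ru_1)^4\le CU^2(1+r^{-18/5}).
\]
Integrating first in $z$, we obtain from Lemma \ref{trace} and \eqref{grad} that
\begin{equation}\label{outer}
Y'+Z\le C\|U\|^2+CX\int_\rho^\infty r^{-13/5}dr\le CF+CX\|U\|_{L^\infty}^{4/5}.
\end{equation}
Lemma \ref{trace} also gives $\|U\|_{L^\infty}^4\le XZ$. The second inequality in \eqref{hardy} with $g=\omega_1$, together with \eqref{grad}, gives $X^2\le FZ$. Therefore
\begin{equation}\label{close}
X\|U\|_{L^\infty}^{4/5}\le X^{6/5}Z^{1/5}\le(FX)^{2/5}Z^{3/5},
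\end{equation}
and Young's inequality turns \eqref{outer} into
\[
Y'+\tfrac12Z\le CF(1+Y).
\]
Since $F$ is integrable by \eqref{energy}, Gronwall's inequality shows that
\begin{equation}\label{bound}
\sup_{t<T}Y\le C,\qquad \int_0^T\|U\|_{L^\infty}^4dt\le\int_0^TXZ\,dt\le C .
\end{equation}

It remains to deduce \eqref{goal}. Testing \eqref{vtheta} with $6(v^\theta)^5$ gives
\[
\frac{d}{dt}\|v^\theta\|_{L^6}^6\le6\|U\|_{L^\infty}\|v^\theta\|_{L^6}^6 .
\]
Testing \eqref{w1} with $2r^2\omega_1$, and using \eqref{parts} with $w=r^3$, gives
\begin{align*}
\frac{d}{dt}\|r\omega_1\|^2&=-2\|r\nabla\omega_1\|^2-2\epsilon\int Ur^2\omega_1^2\,dx-2\int r^2u_1^2\,\omega_{1,z}\,dx\\
&\le4\|U\|_{L^\infty}\|r\omega_1\|^2+Y .
\end{align*}
By \eqref{bound} and Gronwall's inequality, $\|v^\theta\|_{L^6}$ and $\|r\omega_1\|=\|\nabla\bb\|$ are bounded on $[0,T)$. As $\|\bb\|_{L^6}\le C\|\nabla\bb\|$, this proves \eqref{goal} and contradicts $T<\infty$.
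\end{proof}

\begin{remark}\label{data}
The estimates in \cite{HLW} involve the supremum of the initial circulation. For $\epsilon<\frac43$, that is $\gamma>\frac12$, this can be infinite for $H^4$ data. An example is $\bv=v^\theta\be_\theta$ with $v^\theta=\sum_{n\ge1}n^{-1}2^{-n}\chi(r-4^n,z)$, where $\chi\ne0$ is smooth and supported in the unit disc. The barrier in Lemma \ref{swirl} is needed only to include such data.
\end{remark}

\begin{remark}
The origin of the number $\frac{20}{19}$ can be read off from \eqref{close}. For a general $\gamma\in(\frac12,1)$, the last term of \eqref{outer} is replaced by a multiple of
\[
X\|U\|_{L^\infty}^{2\gamma-1}\le(FX)^{(2\gamma+3)/12}\,Z^{2\gamma/3}.
\]
The two exponents have sum at most one exactly when $\gamma\le\frac9{10}$. Like the argument of \cite{HLW}, ours does not cover $1<\epsilon<\frac{20}{19}$.
\end{remark}

\end{document}
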